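# The Exact Minimax Power of High-dimensional White Noise Tests with Unknown Covariance

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the power that a white noise test can guarantee when a $p$-dimensional series of length $n$ has an unknown and unrestricted covariance matrix. Let $\rho^2$ be the sum of the squared canonical correlations between the series and each of its first $q$ lags. Against stationary Gaussian alternatives, the minimax power is asymptotically that of a chi-square test with $qp^2$ degrees of freedom and noncentrality $(n-p)_+\rho^2$, uniformly over all $p$ and bounded $\rho$. The detection boundary is therefore $\rho^2\asymp p/(n-p)$, and bounded signals are undetectable when $p\ge n$. When $p/n$ stays below one, a single randomization test built on Hosking's statistic attains the bound. Its level holds in finite samples for all independent and identically distributed series and all sign-symmetric series.

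## 1 Introduction

The usual check for serial correlation in a vector time series is the portmanteau test of Box and Pierce (1970), in the multivariate form of Hosking (1980). Hosking's statistic standardizes the sample autocovariances by the sample covariance matrix, so it is unchanged by nonsingular linear transformations of the series. For fixed dimension $p$, its limit under local alternatives is noncentral chi-square, and an optimality theory is available; see Hallin and Paindaveine (2002).

When $p$ is comparable to the sample size $n$, the chi-square calibration fails, and recent work has abandoned the standardization. Chang, Yao and Zhou (2017) and Tsay (2020) use maximal correlations. Li, Lam, Yao and Yao (2019) sum the squares of unstandardized autocovariances, and Feng, Liu and Ma (2022) combine the two types of statistic. Chang, He, Li and Lin (2026) give an $L_2$-type test whose sign-flip calibration is valid for both fixed and diverging $p$. They assume a covariance matrix with bounded spectrum and obtain a sufficient condition for consistency. These results do not say how much power is attainable against dense alternatives, or whether a restriction on the covariance matrix is needed.

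We answer both questions. With the covariance matrix unrestricted, the best guaranteed power against alternatives of strength $\rho^2$ is
$$
\mathrm{pr}\big\{\chi^2_{qp^2}\big((n-p)_+\rho^2\big)>\chi^2_{qp^2,1-\alpha}\big\}+o(1).
$$
This is the classical fixed-dimension formula with $n$ replaced by $n-p$, and it holds in every dimension. Hosking's statistic attains it after a small trace term is added and the critical value is found by randomization.

Earlier minimax results concern other models. Ermakov (1994), Guay, Guerre and Lazarová (2013) and Butucea and Zgheib (2016) treat scalar series. For independent observations, Cai and Ma (2013) find the rate for testing a specified covariance matrix, and Ramdas et al. (2016) give a rate lower bound for testing independence. Our bound on the power of arbitrary tests combines their second moment method with a device of Giri and Kiefer (1964) and Schwartz (1967): reduction by the triangular group, with weights proportional to $\{(n-i)(n-i+1)\}^{-1}$. Those authors used it for fixed $(n,p)$ and vanishing signal. The main work here is to find the mean of the standardized statistic under serial dependence of any rank and strength, and to identify the reduced experiment as $p\to\infty$.

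*Notation.* A prime denotes transposition. We write $\|A\|$, $|A|_F$ and $|A|_*$ for the spectral, Frobenius and nuclear norms, and $\langle A,B\rangle=\mathrm{tr}(A'B)$. The standard normal distribution function is $\Phi$, and $z_{1-\alpha}=\Phi^{-1}(1-\alpha)$.

## 2 Preliminary

Let $X=(X_1,\dots,X_n)\in\mathbb R^{p\times n}$ be the data. Fix $q\ge1$, $\alpha\in(0,1)$ and $\kappa>1$. For a stationary series with mean zero and nonsingular covariance matrix $\Sigma$, put
$$
R_k=\Sigma^{-1/2}E(X_{t+k}X_t')\Sigma^{-1/2},\qquad \rho^2=\sum_{\tau=1}^q|R_\tau|_F^2 .
$$

**Assumption 1.** The series is Gaussian. The matrix $f(\lambda)=\sum_kR_ke^{-ik\lambda}$ has eigenvalues in $[\kappa^{-1},\kappa]$ for all $\lambda$. Moreover, $\sum_{k>q}\|R_k\|\le\kappa$ and $\sum_{k>q}k|R_k|_F\le\kappa\rho$.

Denote this class by $\mathcal G_p$. The tail conditions hold automatically for moving averages of order $q$. For suitable $\kappa$, the class contains all Gaussian first-order autoregressions with $\|R_1\|$ bounded away from one. It places no condition on $\Sigma$, or on the rank or sparsity of the $R_k$. The map $X\mapsto GX$, with $G$ nonsingular, conjugates all $R_k$ by one orthogonal matrix, so it preserves $\mathcal G_p$ and $\rho$.

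**Definition 1.** The minimax power is
$$
\beta_n(p,r)=\sup_\phi\ \inf\{E\phi(X):\ \text{laws in }\mathcal G_p\text{ with }\rho\ge r\}.
$$
The supremum is over tests of level $\alpha$ under every Gaussian white noise with nonsingular $\Sigma$. An empty infimum equals one.

**Proposition 1.** *If $p>n$ and $r^2\le(p-n)(1-\kappa^{-1})^2/4$, then $\beta_n(p,r)=\alpha$.*

**Remark 1.** Power guarantees for $p>n$ at these signal strengths must therefore restrict $\Sigma$, as those of Chang et al. (2026) do. For $p<n$, unstandardized statistics have a separate weakness. If the dependence lies in one coordinate and that coordinate is scaled towards zero, they converge to their values on the remaining white coordinates, while $\rho$ stays fixed.

## 3 A minimax test for white noise

Let $P$ be the $n\times n$ orthogonal projection onto the row space of $X$, and let $L$ be the cyclic shift matrix. With $m=\lceil\log n\rceil$, define
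$$
W(X)=\sum_{\tau=1}^q\mathrm{tr}(PL^\tau PL^{-\tau})+n^{-1/2}\sum_{\tau=1}^m\{\mathrm{tr}(PL^\tau)\}^2 .
$$
The first sum is Hosking's statistic with circular autocovariances, divided by $n$. The second is negligible under Gaussian white noise. It detects alternatives in which the $R_k$ have large traces, which interact with the estimation of $\Sigma$.

**Algorithm 1.** The inputs are $X$, $\alpha$ and a number of draws $n_0$.

1. Draw $n_0$ independent uniform diagonal sign matrices $O_j$, and compute $\pi_1=[1+\#\{j:W(XO_j)\ge W(X)\}]/(n_0+1)$.
2. Compute $\pi_2$ in the same way from uniform permutation matrices.
3. Reject if $\max(\pi_1,\pi_2)\le\alpha$.

By the standard argument for randomization tests (Lehmann and Romano, 2005, §15.2), the level is at most $\alpha$ whenever the law of $X$ is invariant under either group. This holds for every $n$ and $p$, without moment conditions. It covers all independent and identically distributed series, and dependent series such as the GARCH Model 7 of Chang et al. (2026).

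Write $\Psi_d(x)=\mathrm{pr}\{\chi_d^2(x)>\chi^2_{d,1-\alpha}\}$, where $x$ is the noncentrality parameter.

**Theorem 1.** *Fix $\eta\in(0,1)$ and let $n_0\to\infty$. Uniformly over $1\le p\le(1-\eta)n$ and laws in $\mathcal G_p$, Algorithm 1 satisfies*
$$
\mathrm{pr}(\text{reject})\ge\Psi_{qp^2}\{(n-p)\rho^2\}-o(1).
$$

Our main result is that this cannot be improved.

**Theorem 2.** *For every $r_0<\infty$, as $n\to\infty$,*
$$
\sup_{p\ge1}\ \sup_{0\le r\le r_0}\big|\beta_n(p,r)-\Psi_{qp^2}\{(n-p)_+r^2\}\big|\to0 .
$$
*Over $p\le(1-\eta)n$, the convergence is uniform in all $r\ge0$, and Algorithm 1 is asymptotically minimax.*

**Remark 2.** Suppose $p\to\infty$ and $\limsup p/n<1$. Then power $\beta\in(\alpha,1)$ is reached exactly at
$$
r^2\sim(z_{1-\alpha}+z_\beta)\,\frac{\sqrt{2q}\,p}{n-p}.
$$
The power results are for Gaussian alternatives and fixed $q$. They do not locate the boundary when $p/n\to1$ and $r\to\infty$.

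## References

Bondar, J. V. and Milnes, P. (1981). Amenability: a survey for statistical applications of Hunt–Stein and related conditions on groups. *Z. Wahrsch. Verw. Gebiete* 57, 103–128.

Box, G. E. P. and Pierce, D. A. (1970). Distribution of residual autocorrelations in autoregressive-integrated moving average time series models. *J. Amer. Statist. Assoc.* 65, 1509–1526.

Butucea, C. and Zgheib, R. (2016). Sharp minimax tests for large Toeplitz covariance matrices with repeated observations. arXiv:1506.01557.

Cai, T. T. and Ma, Z. (2013). Optimal hypothesis testing for high dimensional covariance matrices. *Bernoulli* 19, 2359–2388.

Chang, J., He, J., Li, W. and Lin, C. (2026). An adaptive $L_2$-type test for high-dimensional white noise. arXiv:2609.33418.

Chang, J., Yao, Q. and Zhou, W. (2017). Testing for high-dimensional white noise using maximum cross-correlations. *Biometrika* 104, 111–127.

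Chatterjee, S. and Meckes, E. (2008). Multivariate normal approximation using exchangeable pairs. *ALEA* 4, 257–283.

Ermakov, M. S. (1994). A minimax test for hypotheses on a spectral density. *J. Math. Sci.* 68, 475–483.

Feng, L., Liu, B. and Ma, Y. (2022). Testing for high-dimensional white noise. arXiv:2211.02964.

Giri, N. and Kiefer, J. (1964). Local and asymptotic minimax properties of multivariate tests. *Ann. Math. Statist.* 35, 21–35.

Guay, A., Guerre, E. and Lazarová, Š. (2013). Robust adaptive rate-optimal testing for the white noise hypothesis. *J. Econometrics* 176, 134–145.

Hallin, M. and Paindaveine, D. (2002). Optimal procedures based on interdirections and pseudo-Mahalanobis ranks for testing multivariate elliptic white noise against ARMA dependence. *Bernoulli* 8, 787–815.

Hoeffding, W. (1952). The large-sample power of tests based on permutations of observations. *Ann. Math. Statist.* 23, 169–192.

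Hosking, J. R. M. (1980). The multivariate portmanteau statistic. *J. Amer. Statist. Assoc.* 75, 602–608.

Lehmann, E. L. and Romano, J. P. (2005). *Testing Statistical Hypotheses*, 3rd ed. Springer.

Li, Z., Lam, C., Yao, J. and Yao, Q. (2019). On testing for high-dimensional white noise. *Ann. Statist.* 47, 3382–3412.

Meckes, E. (2019). *The Random Matrix Theory of the Classical Compact Groups*. Cambridge University Press.

Mingo, J. A. and Popa, M. (2013). Real second order freeness and Haar orthogonal matrices. *J. Math. Phys.* 54, 051701.

Pastur, L. and Shcherbina, M. (2011). *Eigenvalue Distribution of Large Random Matrices*. American Mathematical Society.

Ramdas, A., Isenberg, D., Singh, A. and Wasserman, L. (2016). Minimax lower bounds for linear independence testing. arXiv:1601.06259.

Schwartz, R. E. (1967). Locally minimax tests. *Ann. Math. Statist.* 38, 340–359.

Tsay, R. S. (2020). Testing serial correlations in high-dimensional time series via extreme value theory. *J. Econometrics* 216, 106–117.

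---

# Supplementary material

Except in Sections B and D.4, we assume that $p\le(1-\eta)n$ and that $n$ is large. Put $c=p/n$ and $\gamma=1-c$. Constants in $\lesssim$, $O(\cdot)$ and $C$ do not depend on $n$, $p$ or the law in $\mathcal G_p$. By invariance, we take $\Sigma=I$ when studying $W$.

Let $N_k$ be the $n\times n$ matrix with $(t,s)$ entry $1\{t-s=k\}$, so that $L^\tau=N_\tau+N_{\tau-n}$. Sums over $k$ run over $|k|<n$. Assumption 1 and $\|R_k\|\le1$ give
$$
\sum_k\|R_k\|\lesssim1,\qquad \sum_k|k|\,|R_k|_F\lesssim\rho\lesssim\sqrt p .
$$
The covariance operator of $X$ is $\mathcal C(Y)=\sum_kR_kYN_k'$. Its eigenvalues lie in $[\kappa^{-1},\kappa]$, and $|\mathcal C-I|_F^2\lesssim n\rho^2$. We write $X=\mathcal C^{1/2}Z$ with $Z$ standard Gaussian. Finally, set
$$
S=XX',\quad B=S^{-1}X,\quad P=X'B,\quad Q=I-P,\quad \bar Q=EQ,\quad T_U=\mathrm{tr}(PUPU').
$$

## A Auxiliary lemmas

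### A.1 Gaussian estimates

**Lemma 1.**

(a) *Let $Y$ be a centred Gaussian $p\times n$ matrix whose covariance operator has eigenvalues in $[\kappa^{-1},\kappa]$. Each moment of $\|Y\|^2/n$ and of $n\|(YY')^{-1}\|$ is bounded for large $n$.*

(b) *Let $F$ be smooth on the matrices of full rank. Suppose that $|\nabla F|_F$ and $\|\nabla^2F\|$ have $L^4$ norms at most $g_1$ and $g_2$ under all laws in (a). Then*
$$
\mathrm{var}\,F(X)\lesssim g_1^2,\qquad |EF(X)-EF(Z)|\lesssim g_1\sqrt n\,\rho,
$$
$$
\mathrm{var}\{F(X)-F(Z)\}\lesssim g_2^2n\rho^2+E|(\mathcal C-I)\nabla F(Z)|_F^2 .
$$

(c) *The eigenvalues of $\bar Q$ are bounded away from zero.*

*Proof.* (a) A net argument gives $\mathrm{pr}(\|Y\|>t\sqrt n)\le e^{-t^2n/C}$ for $t\ge C$. For $\epsilon\le1$, take $t=C\epsilon^{-\eta/2}$ and an $(\epsilon/t)$-net of the unit sphere with at most $(3t/\epsilon)^p$ points. Each point $v$ satisfies $\mathrm{pr}(|Y'v|\le2\epsilon\sqrt n)\le(C\epsilon)^n$. Hence the least singular value is below $\epsilon\sqrt n$ with probability at most $(C\epsilon^{\eta/2})^n+\exp(-n\epsilon^{-\eta}/C)$. Integrate these tails.

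(b) The singular matrices have codimension at least two. They therefore do not affect the Gaussian Poincaré inequality or integration by parts, and the segment from $Z$ to $X$ almost surely avoids them. Each point of this segment has a law as in (a), and $|X-Z|_F$ has $L^4$ norm $O(\sqrt n\rho)$. The first bound is the Poincaré inequality, and the second follows by integrating along the segment. For the third, apply the Poincaré inequality with the gradient
$$
\mathcal C^{1/2}\{\nabla F(X)-\nabla F(Z)\}+(\mathcal C^{1/2}-I)\nabla F(Z),
$$
and use $(\mathcal C^{1/2}-I)^2\preceq(\mathcal C-I)^2$.

(c) For a unit vector $v$ and $x=Xv$, we have $v'Qv=\{1+x'(S-xx')^{-1}x\}^{-1}$. Apply (a) to the restriction of $X$ to $v^\perp$, and then Jensen's inequality. $\square$

The derivatives in a direction $Y$ are
$$
\partial P=QY'B+B'YQ,\qquad \partial B=S^{-1}YQ-BY'B. \tag{A.1}
$$
Call $V$ a *word* if it is a product of boundedly many factors, each equal to $Q$ or to a deterministic matrix of bounded norm. Since $\|B\|^2=\|S^{-1}\|$, the function $F=\mathrm{tr}\,V$ has $g_1\lesssim\sqrt c$ and $g_2\lesssim1/n$. Thus
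$$
\mathrm{var}\,F\lesssim c,\qquad |EF(X)-EF(Z)|\lesssim\sqrt p\,\rho. \tag{A.2}
$$
The function $F=\langle A,BVB'\rangle$, which includes $\langle A,S^{-1}\rangle$, has $g_1\lesssim|A|_Fn^{-3/2}$. Thus
$$
E|F|\lesssim|A|_*/n,\qquad \mathrm{var}\,F\lesssim|A|_F^2/n^3,\qquad |EF(X)-EF(Z)|\lesssim|A|_F\,\rho/n. \tag{A.3}
$$
For orthogonal $U$, we also have
$$
|EP-cI|_F\lesssim\rho,\qquad \mathrm{var}\{T_U(X)-T_U(Z)\}\lesssim\rho^2/n. \tag{A.4}
$$
The first bound holds because $\langle P,A\rangle$ has $g_1\lesssim|A|_Fn^{-1/2}$. For the second, $Y=\nabla T_U(Z)$ has a law invariant under left rotations, so $E|R_kY|_F^2=|R_k|_F^2E|Y|_F^2/p\lesssim|R_k|_F^2/n$. Now use Lemma 1(b).

### A.2 A central limit theorem for Haar rotations

Let $O$ be Haar distributed on $SO(n)$, and let $K=OAO'$ with $A$ symmetric and traceless. Such matrices form an irreducible space of dimension $d=(n-1)(n+2)/2$, so $K$ has isotropic covariance on that space. This gives
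$$
E(KVK)=\frac{|A|_F^2}{d}\Big(\frac{V'}2+\frac{\mathrm{tr}\,V}2I-\frac Vn\Big). \tag{A.5}
$$

For $p\asymp n$, the next lemma is close to the second order freeness results of Mingo and Popa (2013). We need every rate $p\to\infty$, and use a generator argument in the spirit of Chatterjee and Meckes (2008).

**Lemma 2.** *Let $p\to\infty$. Consider finitely many symmetric traceless $A_i$ with $\|A_i\|\lesssim1$, $|A_i|_*\lesssim p$ and $\mathrm{tr}(A_iA_j)/p\to\varphi_{ij}$, and put $K_i=OA_iO'$. Consider also finitely many orthogonal $U_k$ with*
$$
\mathrm{tr}\,U_k=\mathrm{tr}\,U_k^2=0,\qquad |\langle U_k,U_l\rangle|+|\langle U_k,U_l'\rangle|=o(n)\quad(k\ne l).
$$
*Then the variables $c^{-1}\mathrm{tr}(K_iU_kK_iU_k')$ converge jointly to a centred Gaussian vector with covariances $2\varphi_{ij}^2\,1\{k=l\}$.*

*Proof.* Let $J_a$ run over the matrices $e_ie_j'-e_je_i'$ with $i<j$. Let $\partial_a$ be the derivative along $e^{sJ_a}O$, so that $\partial_aK=J_aK-KJ_a$. Put $\mathcal L=\sum_a\partial_a^2$ and $\Gamma(f,g)=\sum_a\partial_af\,\partial_ag$. We use the identities
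$$
\sum_aJ_aMJ_a=M'-(\mathrm{tr}M)I,\qquad E(g\mathcal Lf)=-E\Gamma(f,g),
$$
and the Poincaré inequality $\mathrm{var}f\lesssim n^{-1}E\Gamma(f,f)$ (Meckes, 2019, Ch. 5). The trace of a product of bounded matrices containing a factor $K$ is $O(p)$, and has variance $O(c)$.

*The generator.* For $F=\mathrm{tr}(KUKU')$, the first identity gives
$$
\mathcal LF=-4nF+4\{\mathrm{tr}(K^2U^2)-\mathrm{tr}(KUKU)-(\mathrm{tr}\,KU)^2\}.
$$
By (A.5) and the variance bound, the term in braces is $O(1)$ in $L^1$.

*The quadratic form.* Let $\tilde F=\mathrm{tr}(\tilde KV\tilde KV')$ be another of the variables. Put $M=UKU'+U'KU$ and $\Theta=KM-MK$, and define $\tilde M,\tilde\Theta$ likewise. Then
$$
\Gamma(F,\tilde F)=2\langle\Theta,\tilde\Theta\rangle=4\,\mathrm{tr}(\tilde KKM\tilde M)-4\,\mathrm{tr}(KM\tilde K\tilde M).
$$

Write $[w]=E\,\mathrm{tr}\,w$. Let $w=K_{(1)}V_1\cdots K_{(j)}V_j$, where the $V_i$ are orthogonal and the $K_{(i)}$ are conjugates by $O$ of traceless matrices obeying the norm bounds of the lemma. They need not be symmetric. Let $w_{<i}$ and $w_{>i}$ be the parts of $w$ before and after $K_{(i)}$. Expanding $E\sum_a\partial_a\mathrm{tr}(J_aw)=0$ and factorizing expectations yields
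$$
n[w]=\sum_{i=2}^j\big\{[w_{<i}K_{(i)}][w_{>i}]-[w_{<i}][K_{(i)}w_{>i}]\big\}+O(p). \tag{A.6}
$$
A product with just one random factor has mean trace zero. Also $E(\tilde KK)=\varphi I$, where $\varphi=\mathrm{tr}(A\tilde A)/n$. Hence (A.6) gives, for orthogonal $Y$,
$$
[KY\tilde KY']=\varphi(\mathrm{tr}\,Y)^2/n+O(c).
$$
Since $\mathrm{tr}\,U=\mathrm{tr}\,V=0$, it also gives
$$
[KUKU'\tilde KV\tilde KV']=O(c),\qquad [(\tilde KK-\varphi I)UKU'V\tilde KV']=O(c).
$$
In these two cases each product on the right of (A.6) has a zero factor, except $[KUKU'][\tilde KV\tilde KV']=O(c^2)$. Summing over the choices of $U$ or $U'$ and of $V$ or $V'$, we obtain
$$
E\Gamma(F,\tilde F)=8\varphi^2\{\langle U,V\rangle^2+\langle U,V'\rangle^2\}/n+O(c).
$$
In particular, $E|\Theta|_F^2\lesssim p^2/n$. The map $O\mapsto\Theta$ has bounded Lipschitz constant in Frobenius norm, so
$$
\mathrm{var}\,\Gamma(F,\tilde F)\lesssim n^{-1}E(|\Theta|_F^2+|\tilde\Theta|_F^2)\lesssim c^2 .
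$$

*Conclusion.* Let $G$ be a linear combination of the normalized variables, with claimed limiting variance $\sigma^2$. Since $p\to\infty$, we have shown that $\mathcal LG=-4nG+o(n)$ and $\Gamma(G,G)=4n\sigma^2+o(n)$ in $L^1$. Integration by parts shows that $\psi(s)=Ee^{isG}$ satisfies $\psi'(s)=-\sigma^2s\psi(s)+o(1)$ locally uniformly. Thus $\psi(s)\to e^{-\sigma^2s^2/2}$. $\square$

In our applications, each $A_i$ is a multiple of $I$ plus a matrix supported on the first $p<n$ coordinates. The distinction between $O(n)$ and $SO(n)$ is then immaterial.

## B Proof of Proposition 1

Let the first $n$ coordinates be standard white noise. Let the other $p-n$ be independent Gaussian moving averages of order one, with lag-one autocorrelation $(1-\kappa^{-1})/2$. This law is in $\mathcal G_p$ and has $\rho\ge r$.

Split the data into blocks $X^{(1)}$ and $X^{(2)}$, where $X^{(1)}$ is $n\times n$ and almost surely invertible. Replace $X^{(2)}$ by
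$$
X^{(2)}+AX^{(1)}=\{A+X^{(2)}(X^{(1)})^{-1}\}X^{(1)},
$$
where $A$ has independent $N(0,t^2)$ entries. This produces a mixture of alternatives with the same $\rho$. As $t\to\infty$, its total variation distance from the law of $(X^{(1)},AX^{(1)})$ tends to zero. The same is true if $X^{(2)}$ is white noise, in which case the mixture consists of null laws. So every level-$\alpha$ test has infimal power at most $\alpha$. The constant test attains $\alpha$. $\square$

## C Proof of Theorem 1

Put
$$
\zeta^2=n^{-1/2}\sum_{\tau\le m}\{E\,\mathrm{tr}(PL^\tau)\}^2,\qquad D=\rho^2+\zeta^2+c,\qquad \delta=\sqrt p\,\rho/n\lesssim c .
$$
For an orthogonal $U$ with $\mathrm{tr}\,U=0$, define
$$
u_k=\langle U,N_k\rangle/n,\qquad \nu(U)=\Big|\sum_ku_kR_k\Big|_F .
$$
Here $u_0=0$ and $|u_k|\le1$, so $\nu(U)\lesssim\rho$. The central estimate is
$$
\gamma^2\nu(U)^2-o(D)\le ET_U(X)-ET_U(Z)\le C\rho\,\nu(U)+o(D), \tag{C.1}
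$$
uniformly in $U$ and in the law. Steps 1–3 prove it, and Step 4 deduces the theorem.

### C.1 Step 1: four identities

We use Gaussian integration by parts, as in Pastur and Shcherbina (2011). Inside an expectation, a factor $X$ is replaced by an independent copy $\tilde X$, and the remaining factors are differentiated in the direction $\tilde X$. For fixed $A$, $V$ and $Y$,
$$
E\tilde X'A\tilde X=\sum_k\langle A,R_k\rangle N_k,\qquad E\tilde XV\tilde X'=\sum_k\langle V,N_k\rangle R_k,\qquad E\tilde XY'\tilde X=\sum_kR_kYN_k .
$$
Put $\Pi=E(QUQ)$, $a_k=E\langle S^{-1},R_k\rangle$ and $b_k=E\langle BUB',R_k\rangle$. Apply the rule, with (A.1), to the first factor in each of
$$
P=X'B,\qquad PUQ=X'BUQ,\qquad I=XB',\qquad 0=XQUB' .
$$
For $\|V\|\le1$ and any $p\times p$ matrix $A$, this gives
$$
\langle I-\bar Q,V\rangle=\sum_ka_k\langle N_k\bar Q,V\rangle+\theta_1+O(p/n^2), \tag{C.2}
$$
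$$
\langle U\bar Q-\Pi,V\rangle=\sum_ka_k\langle N_k\Pi,V\rangle-\sum_kb_k\langle N_k\bar Q,V\rangle+\theta_2+O(p/n^2), \tag{C.3}
$$
$$
\mathrm{tr}\,A=\sum_k\langle\bar Q,N_k\rangle E\langle R_kS^{-1},A\rangle+O(|A|_*/n), \tag{C.4}
$$
$$
\sum_k\langle\bar Q,N_k\rangle E\langle R_kBUB',A\rangle=\sum_k\langle\Pi,N_k\rangle E\langle R_kS^{-1},A\rangle+O(|A|_*/n). \tag{C.5}
$$
Here expectations of products of two traces have been factorized, and the covariances are bounded by (A.2) and (A.3). The terms arising from $E\tilde XY'\tilde X$ are absorbed in the errors of (C.4) and (C.5). In (C.2) and (C.3) they form $\theta_1$ and $\theta_2$, which consist of one and two series $-\sum_kE\langle R_k',BV_kB'\rangle$ with words $V_k$.

Let a superscript $0$ denote the value under white noise. By (A.3),
$$
|\theta_i|\lesssim c,\qquad |\theta_i-\theta_i^0|\lesssim\delta,\qquad 0<a_0\lesssim c,\qquad \sum_k|k||a_k|+\sum_k(1+|k|)|b_k|\lesssim\delta .
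$$
For $b_0$ we used $b_0^0=0$, which holds because $E(B'B)$ is a multiple of $I$ under white noise.

### C.2 Step 2: solving the identities

Put
$$
h=1+n\sum_{k\ne0}|a_k|\lesssim n,\qquad e=h(\delta+p/n^2).
$$
By (C.2), $(1+a_0)\langle\bar Q,V\rangle=\mathrm{tr}\,V+O(h)$. Taking $V=I$ first, we find
$$
(1+a_0)^{-1}=\gamma+O(h/n),\qquad \langle\bar Q,V\rangle=\gamma\,\mathrm{tr}\,V+O(h). \tag{C.6}
$$
Then (C.4) gives
$$
E\langle S^{-1},A\rangle=\frac{\mathrm{tr}\,A}{n\gamma}+O\Big(\frac{h|A|_*}{n^2}\Big). \tag{C.7}
$$
Taking $A=R_k$ and summing shows that $\sum_{k\ne0}|\mathrm{tr}\,R_k|\lesssim h$.

*A linear system for $b$.* Let $y_k=\langle\Pi,N_k\rangle/n$. Then $|y_k|\le1$, and $|y_0|\lesssim\delta$ by (A.2), since $y_0^0=0$. Hence $\sum_k|y_k||R_k|_F\lesssim\rho$. Equation (C.3) with $V=N_l$, together with (C.6), gives
$$
y_l=\gamma^2(u_l+b_l)+O(h/n).
$$
Let $H_{kl}=\langle R_k,R_l\rangle$, and take $A=R_l$ in (C.5). By (C.6), (C.7) and $|R_k'R_l|_*\le|R_k|_F|R_l|_F$, its two sides are
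$$
n\gamma b_l+O(h\rho|R_l|_F/n)\qquad\text{and}\qquad \gamma^{-1}(Hy)_l+O\{(h\rho+\sqrt p)|R_l|_F/n\}.
$$
Substituting for $y$, we obtain
$$
nb=H(u+b)+\epsilon,\qquad |\epsilon_l|\lesssim h\sqrt p\,|R_l|_F/n. \tag{C.8}
$$
Since $u_0=0$ and $\sum_k|b_k|\lesssim\delta$, we have $|u'\epsilon|+|b'\epsilon|\lesssim e$.

*The mean.* Let $t=ET_U(X)$. Then $\langle U\bar Q-\Pi,U\rangle=p-t$ and $\langle\Pi,U\rangle=n-2p+t$. For $k\neq0$, the null value of $\langle N_k\bar Q,I\rangle$ is zero, and that of $\langle N_k\Pi,U\rangle$ is $O(c)$ by (A.5). By (A.2), both quantities are $O(\sqrt p\rho+c)$. So (C.2) with $V=I$ and (C.3) with $V=U$ become
$$
p=a_0(n-p)+\theta_1+O(e),\qquad p-t=a_0(n-2p+t)-\gamma n\,b'u+\theta_2+O(e).
$$
Subtract the null versions of these equations. The first gives $a_0-a_0^0=O(e/n)$. The second, with (C.6), then gives
$$
t-t^0=\gamma^2n\,b'u+O(e).
$$
Now multiply (C.8) by $u'$ and by $b'$:
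$$
n\,b'u=u'Hu+u'Hb+O(e),\qquad u'Hb=b'(nI-H)b+O(e). \tag{C.9}
$$
We have $u'Hu=\nu(U)^2$ and $|u'Hb|\le\nu(U)\,|\sum_kb_kR_k|_F\lesssim\rho\,\nu(U)$. This gives the upper bound in (C.1), with error $O(e)$.

For the lower bound, let $\hat b(\lambda)=\sum_kb_ke^{ik\lambda}$ and integrate against $d\lambda/2\pi$. The kernel $\mathrm{tr}\{f(\lambda)f(\mu)\}$ is nonnegative and $\int f=I$. Therefore
$$
b'Hb=\iint\hat b(\lambda)\overline{\hat b(\mu)}\,\mathrm{tr}\{f(\lambda)f(\mu)\}\le\int|\hat b|^2\,\mathrm{tr}f\le(p+Ch)\,b'b .
$$
Hence $b'(nI-H)b\ge-Ch\delta^2\ge-Ce$. By (C.9), the lower bound in (C.1) also holds with error $O(e)$.

### C.3 Step 3: the error is $o(D)$

Let $A=\sum_{0<|k|\le m}a_kN_k$ and $s^2=\sum_{0<|k|\le m}a_k^2$. The matrix $A$ is symmetric and traceless, with $|A|_F^2\asymp ns^2$ and $\|A\|\lesssim\sqrt m\,s$. Since $\sum_{|k|>m}|a_k|\lesssim\delta/m$, equation (C.2) with $V$ proportional to $A$ yields
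$$
(1+a_0)\langle EP,A\rangle=\mathrm{tr}(A\bar QA)+O(ns\delta/m+\sqrt m\,s).
$$
By Lemma 1(c), $\mathrm{tr}(A\bar QA)\gtrsim ns^2$. For $1\le k\le m$ we have $\langle EP,N_k\rangle=E\,\mathrm{tr}(PL^k)+O(m)$, so the left side is $O\{s(n^{1/4}\zeta+m^{3/2})\}$. Thus $ns\lesssim n^{1/4}\zeta+m^{3/2}+n\delta/m$, and
$$
h\lesssim m^2+\sqrt m\,n^{1/4}\zeta+n\delta/\sqrt m .
$$
The factor $\delta+p/n^2$ is at most a constant times both $D/\sqrt n$ and $\sqrt{D/n}$. Also $n\delta(\delta+p/n^2)\lesssim D$. Consequently
$$
e\lesssim D\,(m^2n^{-1/2}+m^{1/2}n^{-1/4}+m^{-1/2})=o(D),
$$
which completes the proof of (C.1).

### C.4 Step 4: the power

Let $T=\sum_{\tau\le q}T_{L^\tau}$. We have $\nu(L^\tau)=|R_\tau|_F+O(\rho/n)$. By (A.2), the second sum in $W(X)$ equals $\zeta^2+o_p(D)$. Hence (C.1) and (A.4) give
$$
W(X)\ge T(Z)+\gamma^2\rho^2+\zeta^2+o_p(D)+O_p(\rho/\sqrt n). \tag{C.10}
$$

Now let $O$ be uniform on either randomization group. Replacing $X$ by $XO$ replaces $L^\tau$ by $U=OL^\tau O'$. For deterministic $M$ and $1\le\tau<n/2$,
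$$
E\langle M,U\rangle^2\le2|M|_F^2. \tag{C.11}
$$
For signs, this follows from orthogonality of the products of two signs. For permutations, apply the Cauchy–Schwarz inequality to the $n$ summands, each a uniformly chosen off-diagonal entry of $M$.

By (C.11), $E\nu(U)\lesssim\rho/\sqrt n$. Next take $M=EP-cI$ in (C.11). With (A.2) and (A.4), this shows that the second sum in $W(XO)$ has mean $O(mn^{-1/2}D)$. Therefore
$$
W(XO)=T(ZO)+o_p(D)+O_p(\rho/\sqrt n). \tag{C.12}
$$

For two independent draws $O$ and $\tilde O$, (C.11) shows that the $2q$ conjugated shifts satisfy the trace conditions of Lemma 2 in probability. Under white noise, $P$ is a uniformly distributed projection, and
$$
T_U=p^2/n+\mathrm{tr}\{(P-cI)U(P-cI)U'\},\qquad |P-cI|_F^2=p\gamma .
$$
So, if $p\to\infty$, Lemma 2 shows that
$$
\frac{T(ZO)-qp^2/n}{\sqrt{2q}\,c\gamma}\quad\text{and}\quad\frac{T(Z\tilde O)-qp^2/n}{\sqrt{2q}\,c\gamma} \tag{C.13}
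$$
are asymptotically independent standard normal variables. Each has the law of the corresponding standardization of $T(Z)$. For bounded $p$, (A.5) gives $ET(Z)=O(c)$. In all cases, $T(Z)-qp^2/n=O_p(c)$.

It suffices to prove the theorem along subsequences of the following three types. In the first two, $nD\to\infty$, so $\rho/\sqrt n=o(D)$.

*Case 1: $D/c\to\infty$.* Here $W(X)-qp^2/n\ge\eta^2D+o_p(D)$, while $W(XO)-qp^2/n=o_p(D)$. Both p-values tend to zero in probability.

*Case 2: $D=O(c)$ and $p\to\infty$.* We use the argument of Hoeffding (1952). By (C.12) and (C.13), the empirical distribution function of the standardized randomized statistics has mean tending to $\Phi$ and variance tending to zero. So, for both groups, the standardized critical value tends to $z_{1-\alpha}$. By (C.10), the power is at least
$$
\Phi\Big\{\frac{(n-p)\rho^2}{\sqrt{2q}\,p}-z_{1-\alpha}\Big\}-o(1)=\Psi_{qp^2}\{(n-p)\rho^2\}-o(1).
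$$

*Case 3: $D=O(c)$ and $p$ is fixed.* Now $n\rho^2$ is bounded and $S/n\to I$ in probability. Lemma 1(b) gives
$$
n^{-1/2}XUX'=n^{-1/2}ZUZ'+\sqrt n\sum_ku_kR_k+o_p(1).
$$
Under the trace conditions of Lemma 2, the matrices $n^{-1/2}ZU_kZ'$ converge to independent standard Gaussian matrices. Indeed, their entries are asymptotically orthonormal Gaussian quadratic forms with spectral norms $O(n^{-1/2})$. Thus $nW(X)\ge nT(X)$, and $nT(X)$ is asymptotically $\chi^2_{qp^2}(n\rho^2)$. The second sum in $W(XO)$ is $o_p(1/n)$, so two randomized copies of $nW$ are asymptotically independent central chi-square variables. Hoeffding's argument finishes the proof. $\square$

## D Proof of Theorem 2

For $p\le(1-\eta)n$, Theorem 1 gives $\beta_n(p,r)\ge\Psi_{qp^2}\{(n-p)r^2\}-o(1)$. We prove the reverse inequality along subsequences. It is trivial if $nr^2/p\to\infty$. Since $\beta_n$ is nondecreasing in $r$, we may assume that $nr^2/p$ has a finite positive limit.

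If $p$ is fixed, take $\Sigma=I$. Draw $(R_1,\dots,R_q)$ uniformly from the sphere of radius $r$, and let the later autocorrelations vanish. Then $|\mathcal C-I|_F$ is bounded and $\|\mathcal C-I\|\to0$. Uniformly on the sphere, the null log-likelihood ratio is therefore
$$
\sum_{\tau\le q}\langle R_\tau,ZN_\tau Z'\rangle-nr^2/2+o_p(1).
$$
The limit is a Gaussian shift in $\mathbb R^{qp^2}$ with a spherical prior. Its Neyman–Pearson test is the chi-square test, which gives the bound.

Steps 1–3 treat $p\to\infty$, and Step 4 treats $\liminf p/n\ge1$.

### D.1 Step 1: the prior and its second moment

Define $\Omega=\mathrm{diag}(w_1,\dots,w_p)$ by
$$
w_i=\frac{n(n-p)}{(n-i)(n-i+1)} .
$$
These weights are bounded above and away from zero. Telescoping gives
$$
\mathrm{tr}\,\Omega=p,\qquad (n-k+1)w_k+\sum_{i>k}w_i=n\quad(1\le k\le p). \tag{D.1}
$$
Let $G_1,\dots,G_q$ be independent standard Gaussian $p\times p$ matrices. Put
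$$
R_\tau=s\,\Omega^{1/2}G_\tau\Omega^{1/2},\qquad s^2=(1+p^{-1/2})\frac{r^2}{qp^2}\asymp\frac1{np},
$$
and $R_k=0$ for $k>q$. The event
$$
\mathcal E=\{\rho\ge r,\ \ \|R_\tau\|\le Cn^{-1/2}\text{ and }|\mathrm{tr}(\Omega R_\tau)|\le1\text{ for }\tau\le q\}
$$
has probability tending to one. On $\mathcal E$ these matrices define a law in $\mathcal G_p$ with $\Sigma=I$. Our prior is the conditional law given $\mathcal E$. Let $\ell$ be the likelihood ratio of the resulting mixture to standard white noise.

Pass to a subsequence on which $s^2np$, $\gamma$ and $\mathrm{tr}(\Omega^2)/p$ converge. Define
$$
v=\lim\frac q2n^2s^4(\mathrm{tr}\,\Omega^2)^2,\qquad \mu=\lim\frac{(n-p)r^2}{\sqrt{2q}\,p}.
$$

Take two independent draws of the $R_\tau$, with operators $\Delta=\mathcal C-I$ and $\tilde\Delta$. When both lie in $\mathcal E$, these have norm $O(n^{-1/2})$. The null inner product of the two likelihood ratios is then
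$$
\det(I-\Delta\tilde\Delta)^{-1/2}=\exp\Big[\sum_{\tau\le q}(n-\tau)\langle R_\tau,\tilde R_\tau\rangle+\tfrac14\mathrm{tr}\{(\Delta\tilde\Delta)^2\}+O(p/n^2)\Big].
$$
The quartic term is $O(p/n)$, and hence bounded, on this event.

It also tends to zero in probability. It is at most $n$ times a bounded sum of terms $|\mathrm{tr}(R_j\tilde R_kR_l\tilde R_{k'})|$ with nonzero lags, and we show that each of these traces is $O_p(s^4p^2)=O_p(n^{-2})$. Before conditioning on $\mathcal E$, its variance is $O(s^8p^4)$ by the Poincaré inequality. Its mean given $\tilde R$ is zero, or $s^2\,\mathrm{tr}(\Omega\tilde R_k)\,\mathrm{tr}(\Omega\tilde R_{k'})$, or $s^2\langle\Omega\tilde R_k\Omega,\tilde R_{k'}\rangle$. Each of these has expectation $O(s^4p^2)$.

For fixed $a$, again without conditioning,
$$
E\exp\Big\{a\sum_\tau(n-\tau)\langle R_\tau,\tilde R_\tau\rangle\Big\}=\prod_{\tau,i,j}\{1-a^2(n-\tau)^2s^4w_i^2w_j^2\}^{-1/2}\to e^{a^2v}.
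$$
The case $a=2$ provides uniform integrability. The case $a=1$ then gives
$$
\limsup E_0\ell^2\le e^v. \tag{D.2}
$$

### D.2 Step 2: an asymptotically sufficient statistic

Let $K=X'\Omega X$ and $K^\circ=K-(\mathrm{tr}K/n)I$, and define
$$
\xi(X)=\frac{s^2}2\sum_{\tau\le q}\mathrm{tr}(K^\circ L^\tau K^\circ L^{-\tau}).
$$

*Null law.* Use the Bartlett decomposition $Z=\Lambda F$. Here $F$ has uniformly distributed orthonormal rows and is independent of the lower triangular matrix $\Lambda$. The entries of $\Lambda$ are independent, with $\Lambda_{kk}^2\sim\chi^2_{n-k+1}$ and standard normal entries below the diagonal. By (D.1),
$$
E(\Lambda'\Omega\Lambda)=nI_p .
$$

Let $\Lambda_1,\Lambda_2,\dots$ be independent copies of $\Lambda$, and put $M_i=\Lambda_i'\Omega\Lambda_i$. Then $E\,\mathrm{tr}M_i=np$, and
$$
E\,\mathrm{tr}(M_iM_j)=n^2p\quad(i\ne j),\qquad E\,\mathrm{tr}M_i^2=np^2+(n^2+n)\,\mathrm{tr}\,\Omega^2 .
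$$
The entries of $\Lambda_i$ are Gaussian variables or norms of Gaussian vectors. The Poincaré inequality therefore gives $\mathrm{var}\,\mathrm{tr}M_i\lesssim np$ and $\mathrm{var}\,\mathrm{tr}(M_iM_j)\lesssim n^3p$.

Let $A_i$ be the traceless part of the $n\times n$ matrix $n^{-1}(M_i\oplus0)$. With probability tending to one, it obeys the norm bounds of Lemma 2. Moreover,
$$
\mathrm{tr}(A_i^2)/p=\mathrm{tr}(\Omega^2)/p+o_p(1),\qquad \mathrm{tr}(A_iA_j)/p=\gamma+o_p(1)\quad(i\ne j).
$$
Apply Lemma 2 conditionally on the $\Lambda_i$. It shows that, for each fixed $j$,
$$
\big(\xi(\Lambda_1F),\dots,\xi(\Lambda_jF)\big)\ \text{is asymptotically centred Gaussian, with variances }v\text{ and covariances }\mu^2. \tag{D.3}
$$

*Law under the mixture.* Fix $R\in\mathcal E$. Let $Y=\Omega^{1/2}X$, with autocovariances $\Gamma_k=\Omega^{1/2}R_k\Omega^{1/2}$. The $\tau$th trace in $\xi$ equals $|YL^\tau Y'|_F^2-|Y|_F^4/n$.

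In Wick's formula for $E|YL^\tau Y'|_F^2$, the three pairings contribute as follows.

- The first gives $(n-\tau)^2|\Gamma_\tau|_F^2$.
- The second gives $np^2+O(n)$, since $\mathrm{tr}\,\Gamma_0=p$ and $|\mathrm{tr}\,\Gamma_k|\le1$ for $k\ne0$.
- The third has $O(n)$ terms $\mathrm{tr}(\Gamma_k\Gamma_l)$ with $(k,l)\ne(0,0)$, and is $O(p\sqrt n)$.

Also $E|Y|_F^4/n=np^2+O(p)$. Hence
$$
E\{\xi(X)\mid R\}=\frac{s^2}2\sum_\tau(n-\tau)^2|\Gamma_\tau|_F^2+o(1)=v+o_p(1).
$$
The same calculation gives $E\xi(Z)=o(1)$.

In Lemma 1(b), $\xi$ has $g_1\lesssim s^2n\sqrt{np}$ and $g_2\lesssim s^2n$. On $\mathcal E$ we have $\rho^2\lesssim c$ and $\|\mathcal C-I\|^2\lesssim1/n$. So the conditional variance of $\xi(X)-\xi(Z)$ is $O(1/p)$. By (D.3), $\xi$ converges to $N(0,v)$ under the null and to $N(v,v)$ under the mixture.

*Sufficiency.* Put $g(x)=e^{x-v/2}$ and $g_t=\min(g,t)$, and let $\mathcal N\sim N(0,v)$. Expand the square below and use (D.2) with the two limit laws:
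$$
\limsup E_0\{\ell-g_t(\xi)\}^2\le e^v-2E(gg_t)(\mathcal N)+Eg_t^2(\mathcal N)=E(g-g_t)^2(\mathcal N). \tag{D.4}
$$
The right side tends to zero as $t\to\infty$.

### D.3 Step 3: removing the covariance matrix

The group of lower triangular matrices $G$ with positive diagonal is solvable, and hence amenable. We use the Hunt–Stein theorem (Lehmann and Romano, 2005, Theorem 8.5.1; Bondar and Milnes, 1981). For any test $\phi$, it provides an invariant test $\psi$ such that, under every law in our dominated family,
$$
\inf_GE\phi(GX)\le E\psi(X)\le\sup_GE\phi(GX).
$$
An invariant test is a function of the frame $F$ alone. Therefore
$$
\beta_n(p,r)\le\sup\{E_0(\ell\psi):\ \psi=\psi(F),\ 0\le\psi\le1,\ E_0\psi\le\alpha\}.
$$

By (D.4), we may replace $\ell$ by $Y_n=E_0\{g_t(\xi)\mid F\}$, at a cost that vanishes as $n\to\infty$ and then $t\to\infty$. The variable $Y_n$ lies in $[0,t]$, and
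$$
E_0Y_n^j=E\prod_{i\le j}g_t\{\xi(\Lambda_iF)\}.
$$
By (D.3) and the method of moments, $Y_n$ converges in law to
$$
E\big\{g_t\big(\mu\mathcal N_1+\sqrt{v-\mu^2}\,\mathcal N_2\big)\,\big|\,\mathcal N_1\big\}\le e^{\mu\mathcal N_1-\mu^2/2},
$$
where $\mathcal N_1$ and $\mathcal N_2$ are independent standard normal variables.

For every $k>0$, we have $E_0(\psi Y_n)\le k\alpha+E_0(Y_n-k)_+$. Take $k=\exp(\mu z_{1-\alpha}-\mu^2/2)$. Then
$$
\limsup\beta_n(p,r)\le k\alpha+E\big(e^{\mu\mathcal N_1-\mu^2/2}-k\big)_+=\Phi(\mu-z_{1-\alpha}).
$$
The right side is the limit of $\Psi_{qp^2}\{(n-p)r^2\}$. This proves the theorem for $p\le(1-\eta)n$.

### D.4 Step 4: the case $\liminf p/n\ge1$

For $r\le r_0$, we have $(n-p)_+r^2/p\to0$, so $\Psi_{qp^2}\{(n-p)_+r^2\}\to\alpha$. The constant test gives $\beta_n\ge\alpha$.

Fix $\epsilon>0$ and put $n'=\lceil(1+\epsilon)p\rceil$, which eventually exceeds $n$. Additional observations cannot reduce the minimax power. By the case already proved,
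$$
\limsup\beta_n(p,r)\le\limsup\beta_{n'}(p,r_0)=\Phi\big(\epsilon r_0^2/\sqrt{2q}-z_{1-\alpha}\big).
$$
Letting $\epsilon\to0$ shows that $\beta_n(p,r)\to\alpha$.

Every sequence of dimensions has a subsequence along which either $\limsup p/n<1$ or $\liminf p/n\ge1$. The convergence is therefore uniform in $p$. $\square$
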